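\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Jac}{\operatorname{Jac}}

\title{Teichm\"uller curves without CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
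\maketitle

\begin{quote}
{\footnotesize {\bfseries Abstract.} Klingler and Lerer asked whether every $\Qb$-bi-algebraic subvariety of a stratum of Abelian differentials contains an arithmetic point. We show that the answer is negative even for Teichm\"uller curves. For a set of discriminants of positive lower density, McMullen's Prym--Teichm\"uller curves in genus $3$ have no point with complex multiplication. We also give an explicit $\Qb$-linear curve without arithmetic points.\par}
\end{quote}

\section{Introduction}

Like Shimura curves, Teichm\"uller curves are defined over $\Qb$ and are uniformised by periods of a family of Abelian varieties. On a Shimura curve, the points with complex multiplication (CM) are dense. This note is about their existence on Teichm\"uller curves.

Let $\mathcal H(\kappa)$ be a projectivised stratum of Abelian differentials. Following Klingler and Lerer \cite{KL}, a closed irreducible subvariety is \emph{$\Qb$-bi-algebraic} if it is algebraic and defined over $\Qb$ both in $\mathcal H(\kappa)$ and in period charts. It is \emph{$\Qb$-linear} if, in addition, its equations in period charts are linear. Teichm\"uller curves are $\Qb$-linear. The $\Qb$-bi-algebraic points are called \emph{arithmetic}. Let $A_{[\omega]}$ be the smallest quotient of $\Jac(C)$ from which $\omega$ is pulled back. By \cite[Thm.~2.2]{KL}, if $(C,[\omega])$ is arithmetic, then
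\begin{equation}\label{e:KL}
A_{[\omega]}\text{ has CM, and the differences of zeros of $\omega$ are torsion in }A_{[\omega]}.
\end{equation}

Klingler and Lerer proved that a Teichm\"uller curve whose trace field is not $\Q$ has finitely many arithmetic points \cite[Thm.~2.6]{KL}. They asked whether every $\Qb$-bi-algebraic subvariety has at least one \cite[Question~2.12]{KL}, and they checked this for the Bouw--M\"oller curves and for linear Hurwitz spaces. Many further CM points occur as orbifold points. These were determined by Mukamel \cite{Mu} for the Weierstrass curves in genus $2$, and by Torres-Teigell and Zachhuber \cite{TZ} for the curves considered below. A CM point need not have extra automorphisms, so these results do not exclude CM points on any curve.

Let $\cM\subset\mathcal H(4)$ be the locus of $(C,[\omega])$ such that $C$ has an involution $\iota$ with elliptic quotient and $\iota^*\omega=-\omega$. The Prym variety of $\iota$ is an Abelian surface. Let $W_D\subset\cM$ be the locus where it has proper, self-adjoint real multiplication by the quadratic order of discriminant $D$, with $\omega$ as an eigenform. McMullen \cite{Mc} proved that $W_D$ is a finite union of Teichm\"uller curves, which are primitive when $D$ is not a square. For $D\equiv1\pmod 8$, $D\geq17$, it consists of exactly two curves \cite{LN}.

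\begin{theorem}\label{t:main}
There is an odd integer $m\geq1$ with the following property. Among the positive integers $D\leq X$ with $D\equiv 1\pmod 8$ and $m\mid D$, only $O(\sqrt X)$ are such that $W_D$ has a point whose Prym variety has CM.

In particular, for a set of $D$ of positive lower density, the two components of $W_D$ are primitive Teichm\"uller curves without arithmetic points.
\end{theorem}

The proof does not compute $m$ or exhibit a particular $D$. If we allow linear equations with non-real coefficients, there is an explicit example. Let $E$ be the elliptic curve $y^2=x^3-x$.

\begin{theorem}\label{t:explicit}
For $s\in\C\setminus\{0,\pm1,3,1/3\}$, let $C_s$ be the normalisation of the curve $\{x_1=sx_2\}\subset E\times E$, and let $\omega_s=dx_1/y_1-\sqrt3\,dx_2/y_2$. The points $(C_s,[\omega_s])$ form a $\Qb$-linear curve in $\mathcal H(1,1,1,1)$ without arithmetic points.
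\end{theorem}

Theorem \ref{t:main} is proved by the Pila--Zannier method \cite{PZ}, applied to all the $W_D$ at once. Apart from a sparse set, their CM points lie over one Abelian surface or over finitely many Shimura curves, and each of these sources misses many discriminants. Section \ref{s:prym} describes the Prym map on $\cM$, Section \ref{s:disc} finds the missing discriminants, and Section \ref{s:AL} contains the functional transcendence. Theorems \ref{t:main} and \ref{t:explicit} are proved in Sections \ref{s:proof1} and \ref{s:proof2}.

\section{The Prym map}\label{s:prym}

Let $(C,[\omega])\in\cM$, and let $p$ be the zero of $\omega$. Denote by $\Omega^\pm$ and $H^\pm$ the eigenspaces of $\iota$ in $H^0(C,K_C)$ and $H_1(C,\Z)$. The intersection form on $H^-$ has type $(1,2)$. Let $\Lambda\subset H^-\otimes\Q$ be the dual lattice, and let $\psi$ be twice the intersection form on $\Lambda$. It also has type $(1,2)$. Put
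\[ A=(\Omega^-)^*/\Lambda=\Jac(C)/\Jac(C/\iota),\qquad v=\ker\omega\subset\Lie A. \]
The surface $A$ is dual to the Prym variety. A self-adjoint operator preserves $\Lambda$ if and only if it preserves $H^-$, so both surfaces have the same real multiplications.

The forms on $C$ vanish at $p$ to orders $0,1,4$, the order $1$ coming from $\Omega^+$. So there are functions $x,y$ with poles only at $p$, of orders $3$ and $4$. We can take $x$ odd and $y$ even under $\iota$. After normalising them, $C\setminus\{p\}$ and $\omega$ are given by
\[ F:=y^3+(ax^2+b)y+x^4+cx^2+d=0,\qquad \omega=dx/F_y . \]
Here $\Omega^-=\langle\omega,y\omega\rangle$ and $\Omega^+=\langle x\omega\rangle$. The pair $(C,\omega)$ determines $(x,y)$ up to finitely many choices, which can be made holomorphically in families. Thus $(a,b,c,d)$ are local coordinates on the cone over $\cM$. So is the class of $\omega$ in $H^1(C,\C)^-$.

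On the irreducible curve $\{a=c=0\}\subset\cM$, the automorphism $j(x,y)=(ix,y)$ acts by $i$ on $\Omega^-$ and by $-1$ on $\Omega^+$. The $i$-eigenspace of $j$ in $H^1(C,\C)$ is flat and equals $\Omega^-$, so the polarised surface $A$ is constant along this curve. We call it $A_0$. This is the family studied in \cite{HS}; see \cite[\S3]{DM} for this argument for other cyclic covers.

\begin{lemma}\label{l:fibres}
The map $(C,[\omega])\mapsto (A,\psi)$ has finite fibres on $\cM$, except over $A_0$.
\end{lemma}

\begin{proof}
Consider the vector fields
\begin{align*}
\ell&=\Big(\frac c2+\frac{a^3}{36}\Big)\partial_a+d\,\partial_b+\Big(\frac{a^2c}{36}-\frac{5ab}{18}\Big)\partial_c-\frac{2b^2}{9}\partial_d,\\
\xi&=\Big(\frac{xy}4-\frac{a^2x}{72}\Big)\partial_x+\Big(\frac{y^2}3+\frac{ax^2}{18}+\frac{2b}9\Big)\partial_y .
\end{align*}
Expanding gives $(\ell+\xi)F=yF$, so $\ell+\xi$ lifts $\ell$ to the family of affine curves. The Gauss--Manin derivative is the Lie derivative along this lift. For $h\in\C[x,y]$, it is
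\[ \nabla_\ell(h\omega)=\big(\xi h+(\operatorname{div}\xi-y)h\big)\omega,\qquad \operatorname{div}\xi-y=-\frac y{12}-\frac{a^2}{72}. \]
Since $(3y^2+ax^2+b)\omega=dx$ is exact, we find in cohomology
\[ \nabla_\ell\,\omega\in\Omega^-,\qquad \nabla_\ell(y\omega)\equiv-\frac a{36}\,x^2\omega \pmod{\Omega^-}. \]
The only pole of $x^2\omega$ is a double pole at $p$. No function on $C$ has a single simple pole, so the class of $x^2\omega$ is not in $\Omega^-$.

Let $\Phi$ be the cone over a curve on which $A$ is constant. The plane $\Omega^-$ is locally constant along $\Phi$, so in period coordinates each local branch of $\Phi$ is open in this plane. As $\nabla_\ell\,\omega\in\Omega^-$, the field $\ell$ is tangent to $\Phi$. Hence $\nabla_\ell(y\omega)\in\Omega^-$, and $a=0$ on $\Phi$. Then $\ell(a)=c/2$ vanishes on $\Phi$ too.
\end{proof}

The next lemma gives an equation for $v$. On Hilbert modular surfaces it is due to M\"oller \cite{Mo}. We include a proof because we need it in an arbitrary symplectic basis. Write $e(t)=\exp(2\pi it)$.

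\begin{lemma}\label{l:theta}
Use any symplectic basis of $\Lambda$ to write $A=\C^2/(\tau\Z^2+\operatorname{diag}(1,2)\Z^2)$. There are $\beta\in\Q^2$ and two distinct non-zero classes $\alpha_0,\alpha_1\in\frac12\Z^2/\Z^2$ such that the functions
\[ \theta_k(w)=\sum_{n\in\alpha_k}e\big(\tfrac12 n^t\tau n+n\cdot(w+\beta)\big),\qquad k=0,1, \]
are odd and form a basis of sections of a line bundle of class $\psi$. The group of periods of $\theta_0/\theta_1$ is $\Lambda$. Moreover, for a vector spanning $v$,
\begin{equation}\label{e:theta}
\partial_v\theta_0(0)\,\partial_v^3\theta_1(0)=\partial_v^3\theta_0(0)\,\partial_v\theta_1(0).
\end{equation}
\end{lemma}

\begin{proof}
The Abel--Jacobi map based at $p$ embeds $C$ in $A$ as a symmetric divisor of class $\psi$ \cite[\S1]{Ba}. Let $L=\cO_A(C)$, so that $h^0(L)=2$. The image of $H^0(L)\to H^0(K_C)$ is the kernel of $H^0(K_C)\to H^1(\cO_A)$, which is $\Omega^+$. A non-zero form in $\Omega^+$ has a simple zero at $p$. So all sections of $L$ vanish at $0$, and taking the differential at $0$ identifies $H^0(L)$ with $(\Lie A)^*$. In particular $-1$ acts on $H^0(L)$ by a scalar, and every member of $|L|$ is symmetric.

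The classical basis of $H^0(L)$ has the stated form, with real characteristics and $\alpha_1-\alpha_0=(0,\frac12)$. The function $\theta_k(-w)/\theta_k(w)$ is holomorphic and has periodic modulus, so it is constant. The constant is $-1$ because $d\theta_k(0)\neq0$. Comparing Fourier coefficients gives $\alpha_k=-\alpha_k$ and $e(2n\cdot\beta)=-1$ for all $n\in\alpha_k$. Hence $\alpha_k$ is a non-zero class in $\frac12\Z^2/\Z^2$, and $\beta$ is rational.

The pencil $|L|$ has no fixed component. So a translation of $A$ fixing $\theta_0/\theta_1$ preserves $L$ and acts trivially on $\PP H^0(L)$. It is therefore trivial, since the theta group of $L$ has centre $\C^*$.

Finally, choose linear coordinates with $\omega=dw_2$. Since $\omega$ vanishes to order $4$ at $p$, the curve $C$ is a graph $w_2=O(w_1^5)$ near $0$. The combination of $\theta_0,\theta_1$ defining $C$ thus vanishes to order at least $5$ on the line $v$. This gives \eqref{e:theta}.
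\end{proof}

\section{Discriminants along Shimura curves}\label{s:disc}

Fix the lattice $(\Lambda,\psi)$. Let $\HH$ be the Siegel space of its compatible complex structures, and let $\cX\simeq\HH\times\PP^1$ be the space of pairs $(\tau,v)$, where $v$ is a line in $\Lie A_\tau$. Let $\Gamma\subset\operatorname{Aut}(\Lambda,\psi)$ be the principal congruence subgroup of level $4$. Then $\cA=\Gamma\backslash\HH$ is a fine moduli space, and $\Gamma\backslash\cX$ is an algebraic $\PP^1$-bundle over it. Write $\pi:\cX\to\Gamma\backslash\cX$ for the projection.

The pairs $(A,v)$ coming from $\cM$, with all level structures, form a constructible set $Z\subset\Gamma\backslash\cX$. It is defined over a number field. By Lemma \ref{l:fibres}, the fibres of $Z\to\cA$ are finite, hence of bounded size, away from the finitely many points isomorphic to $A_0$.

We use the standard orthogonal model of $\HH$. Let $\cN\subset\End\Lambda$ be the lattice of $\psi$-self-adjoint operators of trace zero. For $T\in\cN_\R$ we have $T^2=q(T)$, where $q$ is a quadratic form of signature $(3,2)$. Two elements are orthogonal if and only if they anticommute. The elements that are complex linear for $\tau$ form a positive $3$-plane $\cN_\tau$, namely the traceless Hermitian operators on $\Lie A_\tau$. This identifies $\HH$ with the space of positive $3$-planes.

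A line $v$ corresponds to the unit vector $R\in\cN_\tau$ acting by $1$ on $v$ and by $-1$ on its orthogonal complement. We also write the points of $\cX$ as $(\tau,R)$.

Let $D>0$ be a non-square discriminant. Call $(\tau,R)$, or its image under $\pi$, a \emph{$D$-point} if $T=\sqrt D\,R$ lies in $\cN$ and the order $\Q(T)\cap\End\Lambda$ has discriminant $D$. A point is a $D$-point for at most one $D$. Every point of $W_D$ gives a $D$-point of $Z$.

\begin{lemma}\label{l:parity}
Let $(\tau,R)$ be a $D$-point with $D\equiv1\pmod8$. Then no automorphism of $(\Lambda,\psi)$ anticommutes with $R$, and $A_\tau\not\simeq A_0$.
\end{lemma}

\begin{proof}
The $2$-adic completion of the order is $\Z_2\times\Z_2$. So $\Lambda\otimes\Z_2$ is the orthogonal sum of the two eigenlattices of $T$. Since $\psi$ has type $(1,2)$, exactly one of them is unimodular. An automorphism anticommuting with $T$ would exchange them, which is impossible.

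Suppose that $A_\tau\simeq A_0$, and take $C$ with $a=c=0$. The lattice $H^-\otimes\Z_2$ splits in the same way. The automorphism $j$ is scalar on $\Lie A_0$, so it commutes with $T$, and both summands are free of rank one over $\Z_2[j]\simeq\Z_2[i]$. Hence the discriminant group of $H^-$ is $\Z[i]/2$, on which $j$ acts non-trivially. But $H_1(C,\Z)$ is unimodular, so this group is equivariantly isomorphic to the discriminant group of $H^+$. There $j$ acts by $-1$, which is trivial on a group of exponent $2$.
\end{proof}

For a positive $2$-plane $N\subset\cN_\R$, let $\DD_N=\{\tau:N\subset\cN_\tau\}$. This is a holomorphic disc, homogeneous under the centraliser $G_N\simeq\mathrm{SL}_2(\R)$ of $N$ in the symplectic group. For $\tau\in\DD_N$ write $\cN_\tau=N\oplus\R\nu_\tau$, with $\nu_\tau\in N^\perp$ a unit vector depending continuously on $\tau$. The orbits of $G_N$ above $\DD_N$ are
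\[ \cS(N,u,r)=\{(\tau,u+r\nu_\tau):\tau\in\DD_N\},\qquad u\in N,\quad q(u)+r^2=1. \]
Each of them is closed in $\cX$ and open in a complex algebraic curve. When $N$ is rational, $\DD_N$ covers a Shimura curve, which is compact exactly when $N^\perp$ is anisotropic over $\Q$.

\begin{proposition}\label{p:disc}
Suppose that $N$ is rational and that $\cS=\cS(N,u,r)$ has uncountably many points in $\pi^{-1}(Z)$. Consider the integers $D$ such that $\cS$ contains a $D$-point. One of the following holds:
\begin{enumerate}
\item they lie in a single class of $\Q^*/\Q^{*2}$;
\item some power of an odd prime divides none of them;
\item none of them is congruent to $1$ modulo $8$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u\neq0$, then the projection $\sqrt D\,u$ of $T$ to $N$ is rational, and (1) holds. So let $u=0$. Then $T\in\cN\cap N^\perp$.

Suppose first that $N^\perp$ is anisotropic over $\Q$. This indefinite ternary form is then anisotropic at a positive even number of primes, hence at an odd prime $l$. By compactness, $q$ has bounded valuation on the primitive vectors of $(\cN\cap N^\perp)\otimes\Z_l$. The vector $T$ is one of these, because $\sqrt D/l$ is not in the order of discriminant $D$. As $q(T)=D$, we get (2).

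Suppose now that $N^\perp$ contains a rational $S\neq0$ with $S^2=0$. We shall find an automorphism of $(\Lambda,\psi)$ in $N$. By Lemma \ref{l:parity}, this gives (3).

\emph{Coordinates at the cusp.} The image of $S$ is a rational Lagrangian plane. It is preserved by $N$, whose elements anticommute with $S$. By the theory of elementary divisors, $\Lambda$ has a basis $e_1,e_2,f_1,f_2$ such that $e_1,e_2$ span this plane and $(\psi(e_k,f_l))=\operatorname{diag}(1,2)$. Adding a multiple of $e_1$ to $f_2$ makes the basis symplectic. We may thus write $A_\tau$ as in Lemma \ref{l:theta}, with our plane equal to $\Q^2\subset\C^2$.

An element of $N$ is block triangular. It is complex linear exactly when $M\tau=\tau M'+M''$, where $M,M',M''$ are its blocks, and it then acts on $\C^2$ by the real matrix $M$. So $\DD_N$ is cut out by affine equations over $\Q$:
\[ \DD_N=\{\tau_0+z\tau_1:\operatorname{Im}z>0\},\qquad \tau_0,\tau_1\text{ rational},\quad\tau_1>0. \]
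The matrices $M$ are the real traceless matrices that are self-adjoint for $\tau_1^{-1}$. As $R$ anticommutes with all of them, it is proportional to the rotation by a right angle for $\tau_1^{-1}$. Its eigenlines $v,\bar v$ are therefore the null lines of $\tau_1^{-1}$, and they do not depend on $z$.

Choose a vector spanning $v$. The map $n\mapsto n\cdot v$ is a similarity from $(\R^2,\tau_1)$ to $\C$. We use it to identify $\frac12\Z^2$ with a lattice $\mathbb L\subset\C$.

\emph{The leading coefficient.} Some triple $(\alpha_0,\alpha_1,\beta)$ occurs in Lemma \ref{l:theta} for uncountably many $z$. For this triple, \eqref{e:theta} holds for all $z$. The $\alpha_k$ are distinct non-zero classes of $\mathbb L/2\mathbb L$. On them, $\varepsilon(n)=e(\frac12n^t\tau_0n+n\cdot\beta)$ is a root of unity, and $\varepsilon(-n)=-\varepsilon(n)$. The leading term of \eqref{e:theta} as $\operatorname{Im}z\to\infty$ gives
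\begin{equation}\label{e:lead}
\sum_{n,n'}\varepsilon(n)\varepsilon(n')\,nn'(n^2-n'^2)=0,
\end{equation}
where $n,n'\in\C$ run over the shortest vectors of $\alpha_0$ and $\alpha_1$.

If each class has only one pair of shortest vectors, the sum has four equal non-zero terms. So one class has shortest vectors $n_1\neq\pm n_2$. Then $(n_1\pm n_2)/2$ are orthogonal vectors of $\mathbb L$. They form a basis, since the vertices of the rectangle they span are lattice points nearest to its centre.

After rescaling $v$ and exchanging the indices, we may assume that
\[ \mathbb L=\Z+it\Z,\qquad 1+it\in\alpha_0,\qquad 1\in\alpha_1, \]
where $t>0$ and $t^2\in\Q$. Put $\zeta=\varepsilon(1-it)/\varepsilon(1+it)$. For $n=1+it$ we have $n^3-n=it\lambda$, with $\lambda=2-t^2+3it$. Thus \eqref{e:lead} reads $\zeta=\lambda/\bar\lambda$.

In particular, $\zeta\neq1$ is a root of unity in the quadratic field $\Q(it)$. If it has order $3$, $4$ or $6$, then $9t^2/(2-t^2)^2$ equals $3$, $1$ or $1/3$. This means that $t^4-ht^2+4=0$ with $h=7$, $13$ or $31$. The discriminants $33$, $153$, $945$ are not squares, which contradicts $t^2\in\Q$. Hence $\zeta=-1$.

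\emph{The automorphism.} For $n=k+ilt$, write
\[ \varepsilon(n)=e(c_1k^2+c_2kl+c_3l^2+c_4k+c_5l). \]
Oddness at $1$ and at $1+it$ gives $e(2c_5)=1$. Therefore
\[ \varepsilon(\bar n)/\varepsilon(n)=e(-2c_2kl)=\zeta^{kl}=(-1)^{kl}. \]
Let $\sigma$ be the transpose of the reflection $n\mapsto\bar n$, acting on $\C^2$. We get $\theta_0\circ\sigma=-\theta_0$ and $\theta_1\circ\sigma=\theta_1$.

Take a $\tau$ at which Lemma \ref{l:theta} holds with our triple. Then $\sigma$ preserves the period group $\Lambda$ of $\theta_0/\theta_1$, and it preserves the class $\psi$. Being a traceless involution, it lies in $\cN_\tau$. It exchanges $v$ and $\bar v$, so it is orthogonal to $R=\pm\nu_\tau$. Hence $\sigma\in N$.
\end{proof}

\section{Functional transcendence}\label{s:AL}

We use the Ax--Schanuel theorem for period torsors \cite[Thm.~1.1]{BT}; see also \cite{BCFN}. Let $Y$ be a smooth irreducible variety with a polarised integral variation of Hodge structure. Let $\mathcal L$ be a horizontal leaf in the algebraic frame bundle of its de Rham bundle. The Zariski closure $P$ of $\mathcal L$ is a torsor over $Y$ under the algebraic monodromy group, whose identity component we call $G$. If $V\subset P$ is an algebraic subvariety, and $U$ is a component of $V\cap\mathcal L$ with Zariski dense image in $Y$, the theorem gives
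\begin{equation}\label{e:AS}
\dim V\geq\dim U+\dim G .
\end{equation}

The first part of the next proof is the usual deduction of an Ax--Lindemann statement from this inequality, as in \cite{BT}.

\begin{proposition}\label{p:AL}
Let $\delta\subset\cX$ be an irreducible local analytic branch of a complex algebraic curve, with uncountably many points in $\pi^{-1}(Z)$. One of the following holds:
\begin{enumerate}
\item[(i)] $\tau$ is constant on $\delta$, and $A_\tau\simeq A_0$;
\item[(ii)] $R$ is constant and rational on $\delta$, and the complex structure of one of its eigenplanes is constant;
\item[(iii)] $\delta\subset\cS(N,u,r)$ with $N$ rational, and all but countably many points of $\cS(N,u,r)$ lie in $\pi^{-1}(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the Zariski closure of $\pi(\delta)$. It is irreducible, and $Y\cap Z$ contains a dense open subset of $Y$. If $Y$ maps to a point of $\cA$, then (i) holds by Lemma \ref{l:fibres}. Otherwise, by the same lemma, $Y\to\cA$ is generically finite onto its image.

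Let $\widetilde Y\supset\delta$ be an irreducible component of $\pi^{-1}(Y)$. The space $\cX$ is open in the flag variety of $\mathrm{Sp}_4(\C)$. Let $O$ be the Zariski closure of $\widetilde Y$ there. Take the period torsor $P$ over the smooth locus of $Y$, with the leaf determined by $\widetilde Y$. Reading the flag $(\tau,v)$ in a frame gives a dominant equivariant morphism $\varphi:P\to O$. By equivariance, we may remove a proper closed subset of $Y$ so that all non-empty fibres of $\varphi$ have dimension $\dim Y+\dim G-\dim O$.

Let $V$ be the preimage under $\varphi$ of the algebraic curve containing $\delta$. Then
\[ \dim V\leq 1+\dim Y+\dim G-\dim O. \]
The set $V\cap\mathcal L$ contains a lift of an open piece of $\delta$, whose image is Zariski dense in $Y$. So \eqref{e:AS} gives $\dim O\leq\dim Y$.

By \cite{An}, $G$ is a normal subgroup of the derived generic Mumford--Tate group. By the theorem of the fixed part, $\widetilde Y$ lies above a single orbit $\DD\subset\HH$ of $G(\R)^+$. For $(\tau,v)\in\widetilde Y$ we obtain
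\[ \dim Y\leq\dim\DD\leq\dim G(\C)\cdot(\tau,v)\leq\dim O\leq\dim Y . \]
Equality holds throughout. The stabiliser of $\tau$ in $G(\C)$ is parabolic, hence connected, so it fixes $v$.

The classification of Hodge groups of Abelian surfaces \cite{MZ} leaves four possibilities for $G\neq1$.

If $G=\mathrm{Sp}_4$, the stabiliser of $\tau$ fixes no line. So this case does not occur.

Suppose that $G$ is the centraliser of some $T_1\in\cN$ with $q(T_1)>0$. The stabiliser acts on the two eigenlines of $T_1$ by different characters, so $v$ is one of them. Along $\widetilde Y$, the class of $\omega$ then stays in a fixed eigenplane of $T_1$. This defines a curve in the period charts of $\cM$, whereas $\dim Y=\dim\DD=2$. So this case does not occur either.

Suppose that $q(T_1)$ is a square and that $G$ is one of the two factors $\mathrm{SL}_2$ of the centraliser of $T_1$. Again $v$ is an eigenline of $T_1$, and (ii) holds.

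Finally, suppose that $G=G_N$ with $N$ rational. Then $\widetilde Y$ and the real orbit of a general point of it are both open in the curve $O$ near that point. Both are closed irreducible analytic curves in $\cX$, so they coincide. Since $Y\setminus Z$ is finite, (iii) holds.
\end{proof}

Fix a unimodular lattice $\Lambda'\supset\Lambda$ of index $2$. Then $\Gamma$ has finite index in $\mathrm{Sp}(\Lambda')$. Let $\mathcal F\subset\HH$ be a finite union of translates of Siegel's fundamental domain which maps onto $\cA$, and put
\[ \cZ=\pi^{-1}(Z)\cap(\mathcal F\times\PP^1). \]
Peterzil and Starchenko \cite{PS} proved that the uniformisation of the universal Abelian scheme, restricted to a fundamental set, is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. Differentiating along the zero section shows that $\pi$ is definable on $\mathcal F\times\PP^1$. Hence $\cZ$ is definable. The next proof uses a standard finiteness argument, cf.\ \cite{Ul}.

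\begin{proposition}\label{p:finite}
Only finitely many curves $\cS(N,u,r)$ meet $\cZ$ in an infinite set. All of them satisfy the hypotheses of Proposition \ref{p:disc}.
\end{proposition}

\begin{proof}
An infinite definable set is uncountable, so Proposition \ref{p:AL} applies to a piece $\delta$ of such a curve. Since $\tau$ is not constant on $\delta$, case (i) is impossible. In case (ii), a non-zero element of $N$ orthogonal to $R$ would be a complex linear isomorphism between the eigenplanes of $R$. Both complex structures would then be constant, which is again impossible.

So (iii) holds. As $N=\cN_\tau\cap\cN_{\tau'}$ for distinct $\tau,\tau'\in\DD_N$, the curve in (iii) is the given one. In particular $N$ is rational.

The curves $\cS(N,u,r)$ form a semi-algebraic family, so the planes $N$ that occur form a definable set. This set is countable, hence finite. If one plane carried infinitely many of our curves, then (iii) would give infinite fibres of $Z\to\cA$ above all but countably many $\tau\in\DD_N$. This contradicts Lemma \ref{l:fibres}.
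\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof1}

For a CM point $A\in\cA$, let $\Delta(A)$ be the absolute value of the discriminant of the centre of $\End A$. Heights are absolute multiplicative heights. We need three results, in which $\eta$ and $B$ are positive constants.
\begin{enumerate}
\item[(a)] The point $A$ has $\gg\Delta(A)^\eta$ conjugates over any fixed number field \cite{Ts}.
\item[(b)] Its preimages in $\mathcal F$ have algebraic coordinates of bounded degree and of height $\ll\Delta(A)^B$ \cite{PT}.
\item[(c)] For each $\epsilon>0$, a definable set has $O_\epsilon(H^\epsilon)$ points of given bounded degree and of height at most $H$ outside the union of its connected semi-algebraic subsets of positive dimension \cite{PW,Pi}.
\end{enumerate}
In the references, (a) and (b) are stated for principal polarisations. We apply them to the $2$-isogenous surface with lattice $\Lambda'$, which changes $\Delta$ by a bounded factor.

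Apply Proposition \ref{p:disc} to the finitely many curves of Proposition \ref{p:finite}. Let $m$ be the product of the odd prime powers obtained in case (2). Let $\Sigma$ consist of the square classes obtained in case (1), together with the trivial class. Only $O(\sqrt X)$ positive integers $D\leq X$ have their class in $\Sigma$, and we discard them.

Let $D\leq X$ be one of the remaining integers, with $D\equiv1\pmod8$ and $m\mid D$. Suppose that $W_D$ has a point with CM Prym variety. It gives a $D$-point $(A,v)\in Z$, where $A$ has CM. By Lemma \ref{l:parity}, $A\not\simeq A_0$. Put $\Delta=\Delta(A)$.

By (b), there is $\kappa>0$ such that $\cA$ has $O(K^\kappa)$ CM points with $\Delta\leq K$. Each of them, apart from those isomorphic to $A_0$, lies below boundedly many points of $Z$. So the case $\Delta\leq X^{1/(2\kappa)}$ accounts for $O(\sqrt X)$ values of $D$. We show that the case $\Delta>X^{1/(2\kappa)}$ does not occur when $X$ is large.

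In this case $D<\Delta^{2\kappa}$. The point $(A,v)$ is algebraic, because $A$ has CM and $v$ is an eigenline of an endomorphism. Its conjugates over a field of definition of $Z$ are again $D$-points of $Z$ with CM, and they have the same $\Delta$. By (a), they give $\gg\Delta^\eta$ points $(\tau,R)\in\cZ$.

For each of these points, $T=\sqrt D\,R$ is an integral matrix. Its operator norm for the Riemann form of $\tau$ is $\sqrt D$. By (b), the Gram matrix of this form and its inverse have entries $\ll\Delta^{O(1)}$. So the entries of $T$ are $\ll\Delta^{O(1)}$. Hence the semi-algebraic coordinates $(\operatorname{Re}\tau,\operatorname{Im}\tau,R)$ of our points have bounded degree and height $\ll\Delta^{O(1)}$.

If $X$ is large, so is $\Delta$. By (c), one of these points then lies on a semi-algebraic arc in $\cZ$. The complex Zariski closure of this arc is a curve. One of its local branches $\delta$ at our point contains uncountably many points of $\cZ$, so Proposition \ref{p:AL} applies to $\delta$.

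Case (i) is excluded by Lemma \ref{l:parity}. Case (ii) is excluded because $R=T/\sqrt D$ is irrational. In case (iii), our $D$-point lies on one of the curves of Proposition \ref{p:finite}. This contradicts Proposition \ref{p:disc}, since the class of $D$ is not in $\Sigma$, $m$ divides $D$, and $D\equiv1\pmod8$. The first assertion of the theorem follows.

As $m$ is odd, the integers $D\equiv1\pmod8$ divisible by $m$ have density $1/(8m)$. For non-square $D$, the operator $R$ at a point of $W_D$ is irrational, so $\omega$ is not pulled back from an elliptic curve. Thus $A_{[\omega]}$ is isogenous to the Prym variety, and the second assertion follows from \eqref{e:KL}. \qed

\section{Proof of Theorem \ref{t:explicit}}\label{s:proof2}

The curve $C_s$ is a $(\Z/2)^2$-cover of the $x_2$-line branched at $0,\infty,\pm1,\pm1/s$. So it has genus $3$. Put $\phi=y/x$, so that $\phi^2=x-1/x$ on $E$. Then
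\[ \omega_s=\Big(\frac1{\phi_1}-\frac{\sqrt3}{\phi_2}\Big)\frac{dx_2}{x_2}. \]
This form has four simple zeros, given by
\begin{equation}\label{e:zeros}
\phi_2=\sqrt3\,\phi_1,\qquad x_2^2=\frac{s-3}{s(1-3s)} .
\end{equation}
At these points $\phi_1$ and $\phi_2$ are finite and non-zero. The zeros form one orbit of the automorphism $j$ acting by $(x,y)\mapsto(-x,iy)$ on both factors. This automorphism fixes the points above $x_2=\infty$, and $j^*\omega_s=i\omega_s$.

The absolute periods of $\omega_s$ are locally constant. They lie in $\varpi\,\Q(i,\sqrt3)$, where $\varpi$ is a non-zero period of $dx/y$. Let $\gamma$ be a path from a fixed point of $j$ to a zero. The paths $j^k\gamma-\gamma$ join the zeros, and their periods are $(i^k-1)\int_\gamma\omega_s$. So the family lies on a line defined over $\Q(i,\sqrt3)$ in each period chart.

The elliptic quotient $w^2=(x_2^2-1)(s^2x_2^2-1)$ of $C_s$ varies, and it degenerates as $s\to0,\pm1,\infty$. The zeros collide as $s\to3,1/3$. Hence the family is a closed curve in $\mathcal H(1,1,1,1)$. It is defined over $\Qb$, so it is $\Qb$-linear.

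Suppose that $(C_s,[\omega_s])$ is arithmetic, and let $(P_1,P_2)$ be a zero of $\omega_s$. Since $\sqrt3\notin\Q(i)$, the variety $A_{[\omega_s]}$ is $E\times E$ up to isogeny. By \eqref{e:KL}, $(j-1)(P_1,P_2)$ is torsion. So $P_1$ and $P_2$ are torsion points outside $E[2]$.

Choose a valuation of $\Qb$ with $\operatorname{ord}(3)=1$. The curve $E$ has good supersingular reduction there. The function $\phi$ and its reduction have simple zeros and poles, all at points of $E[2]$. So $\operatorname{ord}\phi(P_k)=0$ unless $P_k$ differs from a point of $E[2]$ by a non-zero torsion point of the formal group. This formal group is defined over $\Z_3$ and has height $2$, so the parameter of such a point has valuation at most $1/8$. In all cases $|\operatorname{ord}\phi(P_k)|\leq1/8$. But \eqref{e:zeros} gives $\operatorname{ord}\phi(P_2)-\operatorname{ord}\phi(P_1)=1/2$, a contradiction. \qed

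\end{document}
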